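# A short proof that a Buchsteiner loop modulo its nucleus is an abelian group of exponent four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csörgő, Drápal and Kinyon proved that a Buchsteiner loop modulo its nucleus is an abelian group of exponent dividing four, and that exponent four occurs. We give a short, self-contained proof of both statements. The hardest step of the original proof is replaced by the observation that two autotopisms have the same third component. The exponent bound follows from a short lemma on crossed homomorphisms. The example has the least possible order, 64, and is given by one formula.

## 1. The theorem and its history

A *Buchsteiner loop* is a loop satisfying

$$x\backslash(xy\cdot z)=(y\cdot zx)/x. \tag{B}$$

**Theorem** (Csörgő, Drápal and Kinyon [CDK]).

1. *Let $Q$ be a Buchsteiner loop, finite or infinite, with nucleus $N$. Then $N$ is normal, and $Q/N$ is an abelian group of exponent dividing $4$.*
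2. *There are Buchsteiner loops of orders $64$ and $1024$ with $Q/N\cong\mathbb Z_4\times\mathbb Z_2$ and $Q/N\cong\mathbb Z_4\times\mathbb Z_4$, respectively.*

We also recover the result of [CDK] that a Buchsteiner loop is a *G-loop*, that is, isomorphic to all its loop isotopes.

**Previous work.** Buchsteiner [Bu] proved that $Q/N$ is an abelian group under the extra hypothesis that all loop isotopes of $Q$ satisfy (B). Basarab [Ba] showed that such loops are G-loops, by way of the inverse property (5) below. See [CDK, §10] for this history.

The theorem above removed the extra hypothesis and determined the exponent. Drápal and Kinyon [DK, Corollary 3.5] then showed that exponent four requires $|Q|\ge 64$. I know of no proof of the theorem other than the one in [CDK].

**What is new.** The contribution is a simpler proof. The original has three long parts, and each is replaced here. Numbering refers to the arXiv version of [CDK].

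* **The key lemma, that $(x\backslash 1)x\in N$.** In [CDK, §4] this takes seven lemmas, the first with nine parts, obtained with the help of Prover9. Here it follows from one comparison of autotopisms (Lemma 2).
* **The exponent.** The associator calculus of [CDK, 7.6–7.13] is replaced by Lemma 5, which concerns a function of one variable.
* **The example.** In [CDK, §§8–9] a loop of order 1024 is built in two sections, using four tables of cases, and then factored. Here a loop of order 64 is written down directly and verified without case distinctions.

The connecting steps are known ideas. The normality argument, the autotopisms $B_x$, the map $E$ and the associator rules (6) and (7) are in [CDK]. The passage from the key lemma through isotopes to commutativity follows Buchsteiner, Basarab and [CDK]. All these steps are proved below, and no result of those papers is assumed.

## 2. Preliminaries

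Juxtaposition binds more tightly than the dot, and maps are composed from right to left. We write $L_x(y)=xy$ and $R_x(y)=yx$. Put $x'=x\backslash 1$, so that $xx'=1$. The map $I\colon x\mapsto x'$ is a permutation fixing $1$.

A triple $(x,y,z)$ *associates* if $xy\cdot z=x\cdot yz$. An element lies in the *left*, *middle* or *right nucleus* if every triple having it in that position associates. These three sets are subgroups [Br], and their intersection is the *nucleus* $N$.

An *autotopism* is a triple $(\alpha,\beta,\gamma)$ of permutations such that $\alpha(u)\beta(v)=\gamma(uv)$ for all $u,v$. Autotopisms form a group under componentwise composition. For example, $(\mathrm{id},R_n,R_n)$ is an autotopism for $n\in N$.

We use three standard facts, valid in every loop.

**(F1)** *If $(\alpha,\beta,\gamma)$ is an autotopism with $\alpha(1)=1$ and $\beta(1)=c$, then $\beta=\gamma=R_c\alpha$. Hence $\alpha(uv)=(\alpha(u)\cdot\alpha(v)c)/c$. In particular, $\alpha$ is an automorphism if $c\in N$.*

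To see this, put $u=1$, and then $v=1$, in the definition.

**(F2)** *If $(\alpha,\beta,\mathrm{id})$ is an autotopism, then $n=\alpha(1)$ lies in the middle nucleus.*

Putting $u=1$ gives $\beta=L_n^{-1}$. So $\alpha(u)v=u\cdot nv$ for all $u,v$, and $v=1$ gives $\alpha(u)=un$.

**(F3)** *The permutations commuting with every $L_u$ are exactly the $R_n$ with $n$ in the right nucleus.*

Such a permutation $\pi$ satisfies $\pi(u)=\pi L_u(1)=u\,\pi(1)$. Moreover, $R_nL_u=L_uR_n$ says that $uv\cdot n=u\cdot vn$ for all $v$.

Until Section 5, $Q$ is a Buchsteiner loop. Reading (B) as a function of $z$, and then of $y$, gives

$$L_x^{-1}L_{xy}=R_x^{-1}L_yR_x,\qquad R_x^{-1}R_{zx}=L_x^{-1}R_zL_x. \tag{1}$$

Replacing $z$ by $z/x$ in (B) shows that

$$B_x=(L_x,\;R_x^{-1},\;L_xR_x^{-1})$$

is an autotopism. We can also write (B) as

$$xy\cdot z=xu\iff y\cdot zx=ux. \tag{2}$$

**Lemma 1.** *The three nuclei coincide, and $N$ is normal.*

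*Proof.* By (2) with $u=yz$, the triple $(x,y,z)$ associates if and only if $(y,z,x)$ does. So the nuclei coincide.

Let $\mathcal L$ be the group generated by all left translations. By (1),

$$R_x^{-1}\mathcal LR_x=\langle L_x^{-1}L_v: v\in Q\rangle=\mathcal L.$$

Thus every translation normalizes $\mathcal L$, and hence also its centralizer, which is $\{R_n:n\in N\}$ by (F3). Every translation therefore permutes the orbits $xN$ of this centralizer, which means that $x(yN)=(xy)N=(xN)y$. So the cosets form a quotient loop $Q/N$, and $Ny=yN$. ∎

## 3. The quotient is an abelian group

**Lemma 2** (key lemma). *For every $x\in Q$ there is $n\in N$ with $x=x''n$.*

*Proof.* Write $L=L_x$, $R=R_x$ and $E=L_xL_{x'}$. The first two components of $B_xB_{x'}$ are $E$ and $(R_{x'}R_x)^{-1}$, and both fix $1$. So $B_xB_{x'}=(E,E,E)$ by (F1).

From (1) we have

$$L_{x'}=RL^{-1}R^{-1},\qquad L_{x^2}=LR^{-1}LR,\qquad R_{x^2}=RL^{-1}RL.$$

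Therefore

$$L_{x^2}R_{x^2}^{-1}=(LR^{-1})(LRL^{-1}R^{-1})(LR^{-1})=(LR^{-1})\,E\,(LR^{-1}). \tag{3}$$

This says that $B_{x^2}$ and $B_x(E,E,E)B_x$ have the same third component. Applying (F2) to $B_{x^2}^{-1}B_x(E,E,E)B_x$ gives

$$n:=L_{x^2}^{-1}LEL(1)\in N.$$

Thus $x\,E(x)=x^2n=x\cdot xn$, and so $E(x)=xn$. As $E(x)=x\cdot x'x$, we get $x'x=n=x'\cdot x''n$. Now cancel $x'$. ∎

For $c\in Q$, let $Q_c$ be the loop on the set $Q$ with operation

$$u\circ v=(u\cdot vc)/c=c\backslash(cu\cdot v). \tag{4}$$

**Lemma 3.** *For every $c\in Q$ there is an autotopism whose first two components send $1$ to $1$ and to $c$, respectively. Consequently $Q\cong Q_c$.*

*Proof.* Take any $x$ and write $x=x''n$ with $n\in N$. Then $R_x=R_nR_{x''}$, so

$$(\alpha,\beta,\gamma):=B_x\,(\mathrm{id},R_n,R_n)=(L_x,\;R_{x''}^{-1},\;L_xR_{x''}^{-1}).$$

This autotopism has $\alpha(1)=x$ and $\gamma(1)=x(1/x'')=xx'=1$. Applied to the pair $(y,y')$, it gives $xy\cdot(y'/x'')=1$. Hence

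$$(xy)'\,x''=y'\qquad\text{for all }x,y\in Q. \tag{5}$$

Now put $(\alpha^*,\beta^*,\gamma^*)=(I\gamma I^{-1},\,I^2\alpha I^{-2},\,I\beta I^{-1})$. Using (5) twice, we find

$$\alpha^*\big((uv)'\big)\,\beta^*(u'')=\big(\alpha(u)\beta(v)\big)'\,\alpha(u)''=\beta(v)'=\gamma^*(v')=\gamma^*\big((uv)'\,u''\big).$$

Every pair of elements has the form $((uv)',u'')$, so $(\alpha^*,\beta^*,\gamma^*)$ is an autotopism. It has $\alpha^*(1)=1$ and $\beta^*(1)=x''$. Choose $x$ with $x''=c$. Then $\alpha^*$ is an isomorphism $Q\to Q_c$ by (F1). ∎

**Proposition 4.** *$Q/N$ is an abelian group.*

*Proof.* By (4), the left and right translations of $Q_c$ are

$$\lambda_y=L_c^{-1}L_{cy}=R_c^{-1}L_yR_c,\qquad \rho_y=R_c^{-1}R_{yc}.$$

By Lemma 3, $Q_c$ is a Buchsteiner loop. Using (1) first in $Q$ and then in $Q_c$, we obtain

$$R_{cy}^{-1}L_uR_{cy}=L_{cy}^{-1}L_{cy\cdot u}=\lambda_y^{-1}\lambda_{y\circ u}=\rho_y^{-1}\lambda_u\rho_y=R_{yc}^{-1}L_uR_{yc}.$$

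So $R_{cy}R_{yc}^{-1}$ commutes with every $L_u$. By (F3) it equals $R_n$ for some $n\in N$, and evaluating at $yc$ gives $cy=yc\cdot n$. Thus $Q/N$ is commutative. In a commutative loop, (B) reads $yx\cdot z=y\cdot xz$, which is associativity. ∎

**Remark (the G-loop property).** Every loop isotope of $Q$ is isomorphic to one with operation $(u/b)(a\backslash v)$ for some $a,b\in Q$ [Br]. Take the autotopism of Lemma 3 for $c=ba$ and multiply it on the left by $B_a$. The result $(\alpha,\beta,\gamma)$ has $\alpha(1)=a$ and $\beta(1)=b$, so $\gamma(uv)=(\gamma(u)/b)(a\backslash\gamma(v))$. Hence $Q$ is a G-loop.

## 4. The exponent divides four

**Lemma 5.** *Let $G$ be a multiplicative abelian group, $A$ an additive $G$-module, and $w\in G$. Suppose that $d\colon G\to A$ satisfies*

$$d(uv)=v\,d(u)+d(v)\qquad\text{and}\qquad z\,d(z)=-w\,d(z)$$

*for all $u,v,z\in G$. Then $d(z^4)=0$ for all $z\in G$.*

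*Proof.* We record four consequences of the hypotheses.

* $d(z^2)=(1+z)d(z)=(1-w)d(z)$.
* From $0=d(1)=z^{-1}d(z)+d(z^{-1})$ we get $d(z)=w\,d(z^{-1})$. Applying this twice gives $d(z)=w^2d(z)$.
* From $d(zw)=d(wz)$ we get $(1-w)d(z)=(1-z)d(w)$.
* The second hypothesis with $z=w$ gives $2d(w)=0$.

Using them in this order,

$$d(z^4)=(1-w)^2d(z)=2(1-w)d(z)=2(1-z)d(w)=0.\qquad∎$$

**Proof of part 1 of the Theorem.** By Lemma 1 and Proposition 4, only the exponent remains. We apply Lemma 5 with $G=Q/N$ and with $A$ the centre of the group $N$.

*The action.* For $n\in N$ and $z\in Q$, define $n^z\in N$ by $nz=zn^z$. Since $Nz=zN$, the map $n\mapsto n^z$ is a permutation of $N$. Elements of $N$ associate with everything, so $(mn)^z=m^zn^z$ and $n^{uv}=(n^u)^v$. Elements of $N$ act by conjugation, hence trivially on $A$. Thus $A$ is a $G$-module.

*The map $d$.* Define the associator by $xy\cdot z=(x\cdot yz)[x,y,z]$. It lies in $N$ because $Q/N$ is a group. Fix $x,y\in Q$ and put $d(z)=[x,y,z]$.

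The first component of $B_y^{-1}B_x^{-1}B_{xy}$ is the map $z\mapsto z\,d(z)$, which fixes $1$. The second component sends $1$ to $(1/(xy))x\cdot y$, which lies in $N$. By (F1), $z\mapsto z\,d(z)$ is an automorphism of $Q$. In other words,

$$d(uv)=d(u)^v\,d(v). \tag{6}$$

For $n\in N$ we have $d(n)=1$, so (6) gives $d(nz)=d(z)$ and $d(zn)=d(z)^n$. The first equation shows that $d$ is constant on cosets of $N$. The second then shows that $d(z)\in A$. So $d$ is a map $G\to A$, and (6) is the first hypothesis of Lemma 5.

*The second hypothesis.* Put $a=[x,y,z]$, so that $xy\cdot z=x(yz\cdot a)$. By (2),

$$y\cdot zx=(yz\cdot a)x=(yz\cdot x)a^x.$$

Hence, for every triple $x,y,z$,

$$[x,y,z]^x=[y,z,x]^{-1}. \tag{7}$$

Three applications of (7) give $[x,y,z]^{xyz}=[x,y,z]^{-1}$. In additive notation this is $z\,d(z)=-w\,d(z)$, where $w=(xyN)^{-1}$.

By Lemma 5, $[x,y,t]=1$ whenever $tN$ is a fourth power in $G$. Since $x$ and $y$ were arbitrary, every such $t$ lies in the right nucleus, which is $N$. ∎

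## 5. Exponent four occurs

For $x=(i,j)\in\mathbb Z_4\times\mathbb Z_2$, define four elements of $\mathbb F_2$ by reduction modulo $2$:

$$p(x)=i,\qquad q(x)=j,\qquad r(x)=ij,\qquad s(x)=\binom i2 .$$

Let $Q=(\mathbb Z_4\times\mathbb Z_2)\times\mathbb F_2^3$, and let $+$ denote coordinatewise addition. For $X_k=(x_k,a_k,b_k,c_k)\in Q$, write $p_k=p(x_k)$, and likewise $q_k,r_k,s_k$. Define

$$X_1X_2=X_1+X_2+\big(0,\;\;p_1s_2,\;\;q_1s_2+p_1r_2+p_1q_2,\;\;a_1q_2+b_1p_2+s_1r_2+r_1s_2\big). \tag{8}$$

Zero is a neutral element. Given the product and either factor, the four coordinates of the other factor are uniquely determined one after another. So $Q$ is a loop of order $64$.

**The associator.** Regard $p,q,r,s,a,b,c$ as functions $Q\to\mathbb F_2$. For such a function $f$, put $\partial f(X_1,X_2)=f(X_1X_2)+f_1+f_2$. Then

$$\partial p=\partial q=0,\qquad \partial r=p_1q_2+q_1p_2,\qquad \partial s=p_1p_2,$$

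and $\partial a,\partial b,\partial c$ are the three polynomials in (8). Write

$$X_1X_2\cdot X_3=X_1\cdot X_2X_3+D,\qquad D=D(X_1,X_2,X_3)=(0,U,V,W).$$

A monomial $f_1g_2$ in (8) contributes

$$f_1g_2+f(X_1X_2)g_3+f_2g_3+f_1g(X_2X_3)=\partial f(X_1,X_2)\,g_3+f_1\,\partial g(X_2,X_3)$$

to the corresponding coordinate of $D$. Therefore

$$\begin{aligned}
U&=p_1p_2p_3,\\
V&=q_1p_2p_3+p_1q_2p_3+p_1p_2q_3,\\
W&=p_1s_2q_3+(q_1s_2+p_1r_2+p_1q_2)p_3\\
&\quad+p_1p_2r_3+s_1(p_2q_3+q_2p_3)+(p_1q_2+q_1p_2)s_3+r_1p_2p_3\\
&=S+p_1q_2p_3,
\end{aligned}$$

where

$$S=r_1p_2p_3+p_1r_2p_3+p_1p_2r_3+\sum_{\{k,l,m\}=\{1,2,3\}}p_kq_ls_m$$

and the last sum runs over all six orderings.

**The Buchsteiner law.** The expressions $U$, $V$ and $S$ are symmetric in the three indices. Since $p_1^2=p_1$, we have $Uq_1+Vp_1=p_1q_2p_3+p_1p_2q_3$. Hence

$$D(X_2,X_3,X_1)=(0,U,V,S+p_1p_2q_3)=(0,U,V,W+Uq_1+Vp_1).$$

Put $Y=X_2X_3+D$. Directly from (8),

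$$\begin{aligned}
X_1Y&=X_1\cdot X_2X_3+D=X_1X_2\cdot X_3,\\
YX_1&=X_2X_3\cdot X_1+(0,U,V,W+Uq_1+Vp_1)=X_2\cdot X_3X_1.
\end{aligned}$$

So both sides of (B) equal $Y$, and $Q$ is a Buchsteiner loop.

**The nucleus.** By Lemma 1, $X_3\in N$ if and only if $D=0$ for all $X_1,X_2$. This holds when $x_3=0$. Conversely, suppose $X_3\in N$. Taking $x_1=x_2=(1,0)$ gives $p_3=U=0$ and $q_3=V=0$, so $r_3=0$ too. Taking $x_1=(1,0)$ and $x_2=(0,1)$ then gives $s_3=W=0$. Hence $x_3=0$.

Thus $N$ is the kernel of the homomorphism $\pi\colon(x,a,b,c)\mapsto x$, and $Q/N\cong\mathbb Z_4\times\mathbb Z_2$.

**Order 1024.** Let $P\le Q\times Q$ be the preimage under $\pi\times\pi$ of the subgroup

$$\big\{\big((i,\,j\bmod 2),\,(j,\,i\bmod 2)\big): i,j\in\mathbb Z_4\big\}\cong\mathbb Z_4\times\mathbb Z_4 .$$

Then $P$ is a Buchsteiner loop of order $16\cdot 64=1024$, and its nucleus contains $N\times N$. Both projections $P\to Q$ are onto, so they map the nucleus of $P$ into $N$. The nucleus of $P$ is therefore exactly $N\times N$, and the quotient is $\mathbb Z_4\times\mathbb Z_4$. This proves part 2 of the Theorem. ∎
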